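\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Recourse of Random Greedy Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the greedy colouring of a graph in a uniformly random vertex order is extremely sensitive to updates. There are trees of maximum degree $\Delta$ in which deleting one edge recolours $2^{\Omega(\Delta/\log\Delta)}$ vertices in expectation, which comes close to the known upper bound of $2^{O(\Delta)}$. This answers a question of Censor-Hillel, Haramaty and Karnin. They proved that an update changes the random greedy independent set in at most one vertex on average, and asked whether anything similar holds for colouring. For sparse random graphs we obtain an exact answer. Deleting a vertex of $G(n,d/n)$ changes, in the limit, $\E[2^{\chi-1}]=2^{(1+o(1))d/\ln d}$ colours on average, where $\chi$ is the greedy colour of a typical vertex. The proofs follow a single disagreement recursively through a random tree.
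\end{abstract}

\section{Introduction}

The subject of this paper is the stability of greedy colouring. The \emph{greedy}, or \emph{first-fit}, algorithm visits the vertices of a graph in some order and gives each one the least positive integer not already used by a neighbour. On a graph of maximum degree $\Delta$ it uses at most $\Delta+1$ colours. When the order is uniformly random, we call the result the \emph{random greedy colouring}. The vertices of colour~1 form the \emph{random greedy maximal independent set}.

Suppose that the order is drawn once and kept, while the graph is changed by inserting or deleting an edge or a vertex. The number of vertices whose output changes is called the \emph{recourse} of the update, or its number of \emph{adjustments}. Any algorithm that explicitly maintains the output has to do at least this much work. Maintaining a random greedy solution is attractive because its distribution depends only on the current graph, and not on the updates that produced it.

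For independent sets the recourse is remarkably small. Censor-Hillel, Haramaty and Karnin~\cite{chk} proved that its expectation is at most one, for every graph and every update. They observed that their argument does not extend to the whole colouring, for which they had only a bound exponential in $\Delta$. They asked whether the random greedy colouring can also be maintained with few adjustments, or whether a lower bound can be proved.

We prove a lower bound that is almost exponential in $\Delta$. It holds on trees, and a bound of the same form holds on typical sparse graphs. The reason is that a recoloured vertex disturbs two colour classes, the one that it leaves and the one that it enters. On a Poisson tree this effect can be computed exactly, and each successive colour class contributes a factor of two.

\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation and introduces the Poisson tree. Section~\ref{sec:results} contains the theorems and a comparison with earlier work. In Section~\ref{sec:free} we find the distribution of the colours available at a vertex, and in Section~\ref{sec:recursive} we describe how a disagreement spreads. Section~\ref{sec:growth} gives the mean and second moment of the recourse on the Poisson tree. Section~\ref{sec:finite} transfers these results to finite graphs.

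\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic notation}

We specify an order by giving the vertices distinct real \emph{times} $\pi(v)$, and say that $u$ is \emph{earlier} than $v$ if $\pi(u)<\pi(v)$. Independent uniform times from an interval give a uniformly random order. A path is \emph{increasing} or \emph{decreasing} if the times along it are. Paths of length zero are allowed.

The greedy colour of $v$ is the least positive integer that is not the colour of an earlier neighbour. It depends only on the decreasing paths that start at $v$. The definition therefore makes sense on an infinite graph, provided that each vertex starts finitely many such paths.

\subsection{Recourse}

For a vertex $v$ of $G$, let $D(G,v)$ be the number of vertices whose greedy colours in $G$ and $G-v$ differ, with the same times used in both graphs. We give the deleted vertex the colour~0 in $G-v$, so that it is counted. For an edge $e$, define $D(G,e)$ in the same way from $G$ and $G-e$. An insertion is the reverse of a deletion and has the same recourse.

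Call $v$, or the later endpoint of $e$, the \emph{source} of the update. Every other recoloured vertex has a recoloured earlier neighbour. Hence
\begin{equation}
\label{eq:paths}
\text{every recoloured vertex ends an increasing path from the source.}
\end{equation}
A given path of length $k$ is increasing with probability $1/(k+1)!$. Summing over the paths from $v$, or from both endpoints of $e$, bounds the expected recourse by $2e^{\Delta}$.

\subsection{The Poisson tree}

Fix $d>0$. The \emph{Poisson tree} $\calT$ is the Galton--Watson tree with root $r$ and $\mathrm{Poisson}(d)$ offspring, in which the vertices have independent uniform times from $[0,d]$. Equivalently, the times of the children of each vertex form a Poisson process of rate one on $[0,d]$.

Given the time of a vertex, the expected number of increasing paths of length $k$ that go down from it is at most $d^k/k!$. The same holds for decreasing paths. Almost surely, then, each vertex starts finitely many monotone paths, and the greedy colouring is defined.

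We use two standard facts about Poisson processes~\cite{lp}. First, if the points are marked independently, then the marked process is Poisson, and its restrictions to disjoint sets are independent. Second, if $\Pi$ is Poisson with intensity measure $\nu$ and $f\geq0$, then
\begin{equation}
\label{eq:mecke}
\E\sum_{y\in\Pi}f(y)=\int f\,\mathrm{d}\nu,\qquad
\E\sum_{y\neq y'\in\Pi}f(y)f(y')=\Big(\int f\,\mathrm{d}\nu\Big)^2 .
\end{equation}

\section{Our results and related work}
\label{sec:results}

Our first theorem answers the question from~\cite{chk}.

\begin{theorem}
\label{thm:trees}
For every sufficiently large $\Delta$ there is a tree $T$ with maximum degree at most $\Delta$ and at most $\Delta^{3\Delta}$ vertices, together with a vertex $r$ and an edge $e$, for which the following holds. Under a uniformly random order, each of $D(T,r)$ and $D(T,e)$ is at least
\[
2^{(1/4-o(1))\Delta/\ln\Delta}
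\]
with probability at least $1/(20\Delta^3)$. In particular, both have expectation at least $2^{(1/4-o(1))\Delta/\ln\Delta}$.
\end{theorem}

Taking $\Delta=\lfloor\ln n/(3\ln\ln n)\rfloor$, adding isolated vertices, and repeatedly deleting and reinserting $e$ gives the following.

\begin{corollary}
\label{cor:dynamic}
Every algorithm that explicitly maintains the greedy colouring for a fixed uniformly random order has expected amortised update time $n^{\Omega(1/(\log\log n)^2)}$. This holds even on $n$-vertex forests, for a sequence of edge updates chosen in advance.
\end{corollary}

For the second theorem, define
\begin{equation}
\label{eq:W}
u_1=1+d,\qquad u_{j+1}=u_j-\ln u_j,\qquad
W(d)=\frac1d\sum_{j\geq1}2^{j-1}\ln u_j .
\end{equation}
We shall see that $(\ln u_j)/d$ is the probability that the root of $\calT$ has colour~$j$. Thus $W(d)=\E[2^{\chi-1}]$, where $\chi$ is the colour of the root.

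\begin{theorem}
\label{thm:random}
Fix $d>0$. Let $G_n=G(n,d/n)$ have a uniformly random order, let $v$ be a fixed vertex, and let $e$ be a fixed pair of vertices. Then
\[
\lim_{n\to\infty}\E[D(G_n,v)]=W(d),\qquad
\lim_{n\to\infty}\E[D(G_n+e,e)]=\frac{2(W(d)-1)}{d}.
\]
If $d\geq1$, then $\liminf_n\Pr(D(G_n,v)>W(d)/2)\geq1/(288d^2)$. Finally, $W(d)=2^{(1+o(1))d/\ln d}$ as $d\to\infty$.
\end{theorem}

To our knowledge, no lower bound superpolynomial in $\Delta$ was known before. Deleting a vertex of a clique gives a linear one. The upper bound of $2^{O(\Delta)}$ comes from counting monotone paths, as in the work of Nguyen and Onak~\cite{no}. A factor of $\log\Delta$ in the exponent separates it from Theorem~\ref{thm:trees}, and we do not close that gap for general graphs.

For independent sets, the exponential bound on query complexity in~\cite{no} was improved to a polynomial one by Yoshida, Yamamoto and Ito~\cite{yyi}. Following the recourse bound of~\cite{chk}, Behnezhad et al.~\cite{bdhss} and Chechik and Zhang~\cite{cz} maintained the random greedy independent set in polylogarithmic expected update time. Corollary~\ref{cor:dynamic} shows that these algorithms have no analogue for the greedy colouring. The obstacle is specific to the greedy rule, since other $(\Delta+1)$-colourings can be maintained in constant expected amortised time~\cite{bgkls,hp}.

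The number of colours used by first-fit is much better understood than its stability. Pittel and Weishaar~\cite{pw} analysed it on sparse random graphs and random trees, and we claim no novelty for the distribution of colours in Lemma~\ref{lem:free}. It is also classical that a tree needs $2^{k-1}$ vertices before first-fit can use colour $k$; see~\cite{gl}, and~\cite{bglp} for random orders. That fact counts the vertices needed to certify a colour. It does not give a recourse bound, because a colour usually has many certificates and survives the loss of one of them.

Our bookkeeping comes from the study of spatial mixing. Goldberg, Martin and Paterson~\cite{gmp} follow a disagreement through a tree whose nodes carry pairs of colours. They, and later Jalsenius~\cite{jal}, bound its expected size through a linear recursion between classes of nodes. In those papers the recursion proves decay. Here the classes are indexed by a colour and a time, and the recursion can be solved exactly.

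\section{Free sets}
\label{sec:free}

Let $T$ be a rooted tree with times, in which each vertex starts finitely many monotone paths. Write $T_x$ for the subtree below and including $x$, and let $c(x)$ be the greedy colour of $x$ in $T_x$. The \emph{free set} of $x$ is
\[
F(x)=\{1,2,\dots\}\setminus\{c(y)\mid y\text{ is a child of $x$ and is earlier than }x\}.
\]
If a child $y$ is earlier than $x$, then no decreasing path from $y$ leaves $T_y$. So $y$ has colour $c(y)$ both in $T_x$ and in $T$, and $c(x)=\min F(x)$. Let $c'(x)$ be the second smallest element of $F(x)$.

For a vertex $x$ of the Poisson tree and $t\in[0,d]$, put
\[
\lambda_j(t)=\Pr(c(x)=j\mid\pi(x)=t),\qquad
u_j(t)=\exp\int_0^t\lambda_j(s)\,\mathrm{d}s,\qquad
p_j(t)=\sum_{k\geq j}\lambda_k(t).
\]

\begin{lemma}
\label{lem:free}
Given $\pi(x)=t$, the events $\{j\in F(x)\}$ are independent and have probabilities $1/u_j(t)$. Moreover,
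\begin{equation}
\label{eq:basic}
\lambda_j=\frac{p_j}{u_j},\qquad u_j'=p_j,\qquad
p_{j+1}=\Big(1-\frac1{u_j}\Big)p_j,
\end{equation}
and $u_1(t)=1+t$ and $u_{j+1}(t)=u_j(t)-\ln u_j(t)$.
\end{lemma}

\begin{proof}
Mark each child $y$ of $x$ by $c(y)$. The children with mark $j$ form a Poisson process of intensity $\lambda_j$, independently for different $j$. The colour $j$ is free when this process has no point before $t$, which proves the first claim. It follows that $p_j=\prod_{i<j}(1-1/u_i)$ and $\lambda_j=p_j/u_j$, and so $u_j'=\lambda_ju_j=p_j$. Finally, integrate $p_1=1$ and $p_{j+1}=p_j-\lambda_j$, using $u_j(0)=1$.
\end{proof}

Thus $u_j(d)$ is the number $u_j$ in~\eqref{eq:W}. Averaging over the time of the root gives $\Pr(c(r)=j)=(\ln u_j(d))/d$.

\section{Recursive coupling}
\label{sec:recursive}

Colour $T$ and $T-r$ using the same times, where $r$ is the root. Let $\calD$ be the set of vertices that receive different colours. For $x\in\calD$, let $P(x)$ be the set of its two colours. In particular, $r\in\calD$ and $P(r)=\{0,c(r)\}$.

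\begin{lemma}
\label{lem:spread}
Let $y$ be a child of $x$. Then $y\in\calD$ if and only if $x\in\calD$, $y$ is later than $x$, and $c(y)\in P(x)$. In that case $P(y)=\{c(y),c'(y)\}$.
\end{lemma}

\begin{proof}
In either colouring, the earlier children of $y$ forbid exactly the colours outside $F(y)$. So $y$ receives $c(y)$ unless $x$ is earlier and has colour $c(y)$, in which case $y$ receives $c'(y)$. The two colours of $y$ differ precisely when this exception occurs in one colouring and not in the other.
\end{proof}

Thus $\calD$ is a subtree containing $r$, and the two colours in $P(x)$ act on disjoint sets of children. We can therefore account for them separately. Set $N(x,0)=0$, and for $j\geq1$ define recursively
\[
N(x,j)=\sum_{y}\big(1+N(y,c(y))+N(y,c'(y))\big),
\]
where $y$ runs over the children of $x$ that are later than $x$ and have $c(y)=j$. By Lemma~\ref{lem:spread} and induction, a vertex $x\in\calD$ with $P(x)=\{a,b\}$ has exactly $N(x,a)+N(x,b)$ proper descendants in $\calD$. In particular,
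\begin{equation}
\label{eq:root}
D(T,r)=1+N(r,c(r)).
\end{equation}

Now return to the Poisson tree and define
\[
M_j(t)=\E[N(x,j)\mid\pi(x)=t],\qquad M_0(t)=0.
\]
The variable $N(x,j)$ counts distinct endpoints of increasing paths below $x$, so $M_j(t)\leq e^d$. For $j\geq1$, let $S_j(t)$ be the mean of $M_K(t)$, where $K$ is the least element of $F(x)$ that is at least $j$, given $\pi(x)=t$. By Lemma~\ref{lem:free},
\begin{equation}
\label{eq:S}
p_j(t)S_j(t)=\sum_{k\geq j}\lambda_k(t)M_k(t).
\end{equation}

\begin{lemma}
\label{lem:recursion}
For all $j\geq1$ and $t\in[0,d]$,
\begin{align}
M_j(t)&=\int_t^d\lambda_j(s)\big(1+M_j(s)+S_{j+1}(s)\big)\,\mathrm{d}s,\label{eq:M}\\
u_j(t)M_j(t)&=\int_t^dp_j(s)\big(1+S_{j+1}(s)\big)\,\mathrm{d}s.\label{eq:uM}
\end{align}
\end{lemma}

\begin{proof}
Consider a child $y$ with time $s$. The set $F(y)$ depends only on the subtrees of its earlier children, and $N(y,\cdot)$ depends only on those of its later children. Hence they are independent. By Lemma~\ref{lem:free}, conditioning on $c(y)=j$ does not affect which colours greater than $j$ are free. The expected contribution of $y$ to $N(x,j)$, when $s>t$, is therefore $\lambda_j(s)(1+M_j(s)+S_{j+1}(s))$. Now~\eqref{eq:mecke} gives~\eqref{eq:M}.

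It follows that $M_j$ is Lipschitz. By~\eqref{eq:basic}, almost everywhere
\[
(u_jM_j)'=p_jM_j-p_j(1+M_j+S_{j+1})=-p_j(1+S_{j+1}).
\]
Since $M_j(d)=0$, this proves~\eqref{eq:uM}.
\end{proof}

\section{Exponential growth}
\label{sec:growth}

\subsection{The doubling identity}

We do not need the functions $M_j$ themselves, only the weighted integrals
\[
A_j=\int_0^d\lambda_j(t)M_j(t)\,\mathrm{d}t,\qquad
\Gamma_j=\int_0^dp_j(t)\big(1+S_j(t)\big)\,\mathrm{d}t .
\]
From here on, $u_j$ without an argument means $u_j(d)$. By~\eqref{eq:S},
\begin{equation}
\label{eq:Gamma}
\Gamma_j=\sum_{k\geq j}(\ln u_k+A_k).
\end{equation}
The next lemma is the key step.

\begin{lemma}
\label{lem:doubling}
For every $j\geq1$ we have $A_j=\Gamma_{j+1}$. Consequently,
\[
\Gamma_j=\ln u_j+2\Gamma_{j+1}.
\]
\end{lemma}

\begin{proof}
Since $(1/u_j(t))'=-\lambda_j(t)/u_j(t)$, we have
\begin{align*}
A_j&=\int_0^d\frac{\lambda_j(t)}{u_j(t)}\int_t^dp_j(s)\big(1+S_{j+1}(s)\big)\,\mathrm{d}s\,\mathrm{d}t
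&&\text{(Equation~\eqref{eq:uM})}\\
&=\int_0^d\Big(1-\frac1{u_j(s)}\Big)p_j(s)\big(1+S_{j+1}(s)\big)\,\mathrm{d}s
&&\text{(Fubini)}\\
&=\Gamma_{j+1}.
&&\text{(Equation~\eqref{eq:basic})}
\end{align*}
By~\eqref{eq:Gamma}, $\Gamma_j=\ln u_j+A_j+\Gamma_{j+1}$, which gives the second claim.
\end{proof}

\begin{lemma}
\label{lem:mean}
We have $\E[D(\calT,r)]=\Gamma_1/d=W(d)$. If two independent Poisson trees are joined by an edge $e$ between their roots, then deleting $e$ has expected recourse $2(W(d)-1)/d$.
\end{lemma}

\begin{proof}
Given $\pi(r)$, the colour $c(r)$ is independent of $N(r,\cdot)$. So~\eqref{eq:root} and $p_1=1$ give $\E[D(\calT,r)]=\Gamma_1/d$. Iterating Lemma~\ref{lem:doubling},
\[
\Gamma_1=\sum_{j=1}^m2^{j-1}\ln u_j+2^m\Gamma_{m+1}.
\]
Here $\Gamma_{m+1}\leq(1+e^d)\int_0^dp_{m+1}=(1+e^d)(u_{m+1}-1)$. The sequence $u_j$ decreases to the only fixed point of $u\mapsto u-\ln u$, which is~1. Also, $\ln(1+z)\geq z-z^2/2$ for $z\geq0$ gives
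\begin{equation}
\label{eq:square}
u_{j+1}-1\leq(u_j-1)^2/2 .
\end{equation}
The convergence is therefore doubly exponential, and $2^m\Gamma_{m+1}\to0$. Thus $\Gamma_1=dW(d)$.

For the second claim, suppose that the earlier root has time $t$ and colour $j$. Its tree is unaffected by the edge. The later root behaves as a child of a vertex with colour pair $\{0,j\}$, except that its time has density $1/d$ in place of intensity one. By~\eqref{eq:M}, its tree contributes $M_j(t)/d$ in expectation. Either root can be the earlier one. By~\eqref{eq:Gamma} and $\sum_j\ln u_j=d$, the expected recourse is
\[
\frac2{d^2}\sum_{j\geq1}A_j=\frac{2(\Gamma_1-d)}{d^2}=\frac{2(W(d)-1)}d .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:asymptotics}
As $d\to\infty$, $W(d)=2^{(1+o(1))d/\ln d}$.
\end{lemma}

\begin{proof}
Let $m$ be the last index with $u_m\geq2$. Each step of~\eqref{eq:W} subtracts at most $\ln(1+d)$, so $m\geq(d-1)/\ln(1+d)$. While $u_j\geq d/(\ln d)^2$, each step subtracts at least $\ln d-2\ln\ln d$. After that, each step up to index $m$ subtracts at least $\ln2$, so only $O(d/(\ln d)^2)$ further steps are needed. Hence $m=(1+o(1))d/\ln d$.

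By~\eqref{eq:square}, $\ln u_{m+1+i}\leq u_{m+1+i}-1\leq2^{1-2^i}$ for $i\geq0$. Since $\sum_{i\geq0}2^{i+1-2^i}<3$,
\[
2^{m-1}\ln2\leq dW(d)\leq2^m\big(\ln(1+d)+3\big).\qedhere
\]
\end{proof}

\subsection{The second moment}

We next show that the large mean does not come from exponentially rare orders. Write $W=W(d)$, and note that $W\geq1$.

\begin{lemma}
\label{lem:probability}
For $d\geq1$, $\Pr(D(\calT,r)>W/2)\geq1/(288d^2)$.
\end{lemma}

\begin{proof}
Let $\mu=\sup_{j,t}M_j(t)$, which is finite. Split the integral in~\eqref{eq:uM} according to whether $u_j(s)\leq3/2$. Since $p_j$ is the derivative of $u_j(\cdot)$, the part where $u_j(s)\leq3/2$ is at most $(1+\mu)/2$. On the other part $p_j\leq3p_{j+1}$, so that part is at most $3\Gamma_{j+1}\leq3\Gamma_1/2$. Hence $\mu\leq(1+\mu)/2+3dW/2$, that is,
\[
\mu\leq1+3dW .
\]

For $x\in\calD$ with $P(x)=\{a,b\}$, let $D_x=|\calD\cap\calT_x|$ and
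\[
m(x)=1+M_a(\pi(x))+M_b(\pi(x))\leq1+2\mu\leq9dW .
\]
The event $x\in\calD$ and the pair $P(x)$ are determined by the times and free sets along the path from $r$ to $x$. Given these data, with $x\in\calD$, the later children of $x$ and their subtrees still form a marked Poisson process. So $m(x)$ is the conditional mean of $D_x$.

The number of ordered pairs of vertices of $\calD$ whose last common ancestor is $x$ equals
\[
1+2\sum_yD_y+\sum_{y\neq y'}D_yD_{y'},
\]
where $y$ and $y'$ run over the children of $x$ in $\calD$. By~\eqref{eq:mecke}, its conditional mean is $1+2(m(x)-1)+(m(x)-1)^2=m(x)^2$. Therefore
\[
\E[|\calD|^2]=\E\sum_{x\in\calD}m(x)^2
\leq9dW\,\E\sum_{x\in\calD}D_x
=9dW\,\E\sum_{y\in\calD}(1+\mathrm{depth}(y)).
\]
For $k\geq6d$, the expected number of vertices of $\calD$ at depth $k$ is at most $d^k/k!\leq2^{-k}$. The last expectation is thus at most
\[
(6d+1)W+\sum_{k\geq6}(k+1)2^{-k}\leq8dW .
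\]
So $\E[|\calD|^2]\leq72d^2W^2$. The Paley--Zygmund inequality gives $\Pr(|\calD|>W/2)\geq W^2/(4\E[|\calD|^2])$, as required.
\end{proof}

\section{Finite graphs}
\label{sec:finite}

\subsection{Trees of bounded degree}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $d=\Delta/4$. Let $R$ be the set of vertices of $\calT$ such that the times along the path from the root first increase and then decrease. Either part of the path may be empty.

The recursion of Lemma~\ref{lem:spread} inspects only vertices on increasing paths from $r$, and their free sets. Those free sets depend only on decreasing paths that continue downwards. Consequently, $D(T',r)=D(\calT,r)$ for every subtree $T'$ of $\calT$ that contains $R$.

Exactly $2^k$ of the $(k+1)!$ orders of a path of length $k$ first increase and then decrease. The expected number of vertices of $R$ at depth $k$ is therefore at most $(2d)^k/k!$, and $\E[|R|]\leq e^{2d}$.

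Form $\calT'$ from $\calT$ by deleting all vertices at depth greater than $3\Delta$, and all proper descendants of every vertex that has at least $\Delta$ children. Then $\calT'$ has maximum degree at most $\Delta$ and at most $\Delta^{3\Delta}$ vertices. Whether a vertex belongs to $R$ is independent of its number of children. The Chernoff bound $\Pr(\mathrm{Poisson}(d)\geq4d)\leq e^{-(4\ln4-3)d}$ now gives
\[
\Pr(R\not\subseteq\calT')\leq e^{2d}e^{-(4\ln4-3)d}+\sum_{k>12d}\frac{(2d)^k}{k!}
\leq e^{-d/2}+2^{1-12d}.
\]
Since $288d^2=18\Delta^2$, Lemma~\ref{lem:probability} shows that, for large $\Delta$,
\[
\Pr\big(D(\calT',r)>W(d)/2\big)\geq\frac1{20\Delta^2}.
\]
The pruning does not depend on the times. Conditional on the shape of $\calT'$, they are still independent and uniform. Hence some fixed rooted tree $T$ satisfies the same inequality under a uniformly random order.

For a child $y$ of $r$, deleting $r$ and deleting the edge $ry$ have the same effect on $T_y$. Thus $D(T,r)\leq1+\sum_yD(T,ry)$. The root has fewer than $\Delta$ children, so one of these edges, $e$, satisfies
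\[
\Pr\Big(D(T,e)\geq\frac{W(d)/2-1}{\Delta}\Big)\geq\frac1{20\Delta^3}.
\]
By Lemma~\ref{lem:asymptotics}, $W(d)=2^{(1/4+o(1))\Delta/\ln\Delta}$. Factors polynomial in $\Delta$ are absorbed by the $o(1)$ term, and the theorem follows.
\end{proof}

\subsection{Sparse random graphs}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Give the vertices of $G_n$ independent uniform times from $[0,d]$. For each fixed radius, the ball around $v$ converges in total variation to the corresponding ball of $\calT$~\cite{vdh}. Since the times are independent of the graph, the same holds with the times included.

Let $\mathcal{E}_H$ be the event that no increasing path of length $H$ starts at $v$, and that no decreasing path of length $H$ starts at the end of an increasing path from $v$. This event is determined by the ball of radius $2H$. By~\eqref{eq:paths}, that ball also determines the recourse on $\mathcal{E}_H$. In $\calT$, the probability of $\mathcal{E}_H$ tends to one as $H\to\infty$. Hence $D(G_n,v)$ converges in distribution to $D(\calT,r)$.

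To pass to expectations, let $B_H$ be the number of vertices within distance $H$ of $v$, and let $Z_H$ be the number of increasing paths from $v$ of length greater than $H$. By~\eqref{eq:paths}, $D(G_n,v)\leq B_H+Z_H$. For fixed $H$, comparison with a $\mathrm{Binomial}(n,d/n)$ branching process bounds $\E[B_H^2]$ uniformly in $n$. Also $\E[Z_H]\leq\sum_{k>H}d^k/k!$, which tends to zero uniformly in $n$. So the variables $D(G_n,v)$ are uniformly integrable, and their means converge.

The same argument applies to $G_n+e$, with paths starting from either endpoint of $e$. The local limit is now two independent Poisson trees joined at their roots. Lemmas~\ref{lem:mean}, \ref{lem:asymptotics} and~\ref{lem:probability} give all the assertions.
\end{proof}

\end{document}
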